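\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Rigidity of traveling interfaces for the Muskat equation]{Rigidity of traveling interfaces for the Muskat equation and application to the Cauchy problem}
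\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that lines and parabolas are the only entire graphs which travel under the two-dimensional Muskat flow. We deduce that the Muskat operator is elliptic at every slope: the H\"older semi-norm of the slope is bounded by that of the velocity, with a constant depending only on the Lipschitz norm. We then show that a solution $f$ whose slope is bounded, by an arbitrarily large constant, cannot break down as long as $\partial_tf$ is uniformly continuous or belongs to a scale-invariant Serrin class. In every dimension, the curvature stays bounded under the same conditions on the velocity of only one of the two fluids.
\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{Muskat} models two immiscible fluids moving under gravity in a porous medium. We consider fluids with the same viscosity, which occupy the two sides of a graph over $\R^d$, $d\ge1$:
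\[
\Omega^+=\{y>f(t,x)\},\qquad \Omega^-=\{y<f(t,x)\},\qquad \Sigma=\{y=f(t,x)\}.
\]
The heavier fluid lies below and the density jump is normalized to $2$. If $\chi$ is the characteristic function of $\Omega^-$, the velocity $u$ and the pressure $P$ satisfy
\begin{equation}\label{Darcy}
u+\nabla P=-2\chi\, e_y,\qquad \dv u=0,\qquad \partial_tf=u\cdot(-\nabla f,1)\quad\text{on }\Sigma.
\end{equation}
C\'ordoba and Gancedo \cite{CG} reduced this system to the equation
\begin{equation}\label{Muskat}
\partial_tf=\M(f),\qquad
\M(f)=\frac{2}{|\mathbb S^d|}\pv\int_{\R^d}\frac{\alpha\cdot\delta_\alpha\nabla f}{\big(|\alpha|^2+(\delta_\alpha f)^2\big)^{\frac{d+1}2}}\dd\alpha,
\end{equation}
where $\delta_\alpha f(x)=f(x)-f(x-\alpha)$.

The Cauchy problem is locally well-posed in all subcritical Sobolev spaces \cite{Matioc,AL,NP} and in some critical ones \cite{AN,CNX}. Solutions are global under a restriction on the slope or on a critical norm \cite{Cameron,CL}, whereas large interfaces can turn over \cite{Turning}. The paralinearization of Alazard and Lazar \cite{AL} shows that, for $d=1$, the dissipative part of \eqref{Muskat} is $(1+f_x^2)^{-1}|D|$. As they point out, this operator does not degenerate so long as $f_x$ is bounded. However, their remainder estimates require more than a Lipschitz bound, and for large slopes the remainder is as large as the principal part.

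Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV} conjectured that a bound on the slope should be enough for a regularity theory. They proved that, for $d=1$, a solution persists if its slope is both bounded and uniformly continuous (see \cite{GL} for another criterion). On the half-plane, Zlato\v s \cite{Zlatos} found singularities with bounded slope for interfaces which touch the bottom.

In this paper we establish the elliptic counterpart of this conjecture for $d=1$, and derive from it continuation criteria in which nothing is assumed about the slope except that it is bounded. We do not prove the conjecture itself; see Remark~\ref{R:open}. The starting point is a classification of traveling waves. Since rescaled interfaces do not decay at infinity, we first define the velocity generated by an arbitrary graph.

\begin{definition}\label{D:1}
Let $f\colon\R^d\to\R$ be continuous.

$i)$ A \emph{potential} of $f$ is a function $N\in C^1(\R^{d+1})$ such that
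\[
\Delta N=\chi,\qquad |\nabla N(X)|\le C(1+|X|)\log(2+|X|).
\]
Potentials exist (Lemma~\ref{L:potential}), and any two differ by a harmonic polynomial of degree at most two.

$ii)$ The associated \emph{velocity} is $u=2\nabla\partial_yN-2\chi e_y$. It solves the first two equations in \eqref{Darcy}, and changing $N$ adds to it an arbitrary constant vector. For $d=1$ we have $u=(\partial_y\psi,-\partial_x\psi)$, where the \emph{stream function} $\psi=2\partial_xN$ is determined up to an arbitrary affine function.

$iii)$ For $d=1$, the graph of $f$ is a \emph{traveling wave} if one of its stream functions vanishes on $\Sigma$.
\end{definition}

When $f$ belongs to $H^\infty(\R^d)=\cap_sH^s(\R^d)$, the physical velocity is one of these fields, by Liouville's theorem. For $d=1$ the last equation in \eqref{Darcy} reads
\begin{equation}\label{stream}
\partial_tf+\partial_x\big(\psi(x,f)\big)=0 .
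\end{equation}
So $f(x-c_1t)+c_2t$ is a weak solution exactly when $\psi+c_2x-c_1y$ is constant on the graph, which explains $iii)$. For $0<\nu\le1$ we write $[g]_\nu=\sup_{x\ne x'}|g(x)-g(x')|/|x-x'|^\nu$.

\begin{theorem}\label{T1}
Let $d=1$.
\begin{enumerate}[i)]
\item (Rigidity) The graph of a continuous function $f\colon\R\to\R$ is a traveling wave if and only if $f$ is a polynomial of degree at most two.

\item (Elliptic estimate) For all $M>0$ and $0<\nu<1$ there is a constant $C=C(M,\nu)$ with the following property. Let $f$ satisfy $|f_x|\le M$ and $[f_x]_\nu<\infty$, and let $u$ be one of its velocities. If $U\colon\R\to\R^2$ is such that $U(x)$ and $u(x,f(x))$ have the same normal component for every $x$, then
\begin{equation}\label{Schauder}
[f_x]_\nu\le C\,[U]_\nu .
\end{equation}
In particular $[f_x]_\nu\le C\,[\M(f)]_\nu$ for all $f\in H^\infty(\R)$ with $|f_x|\le M$.

\item (Estimate independent of the slope) If $f\in H^\infty(\R)$ and $k=\|\M(f)\|_{L^\infty}<1$, then there is an orientation-reversing $\frac{1+k}{1-k}$-quasiconformal homeomorphism from $\Omega^+\cup\Sigma$ onto $\Omega^-\cup\Sigma$ which fixes every point of $\Sigma$.
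\end{enumerate}
\end{theorem}

The first statement is proved in Section~\ref{S:waves}. It requires no growth or smoothness assumption on $f$. For a bounded traveling bubble, the inner fluid necessarily moves as a rigid body (see \cite{BGG}), and one is led to the null quadrature domains classified by Sakai \cite{Sakai}. For a graph, both fluids may flow along the interface. If they flow in the same direction, $\psi$ solves a two-phase free boundary problem of the kind studied by Caffarelli \cite{Caffarelli}. If they flow in opposite directions, $\psi$ has the same sign on both sides. We treat the two cases together, by constructing a conformal map of $\Omega^+$ and an anticonformal map of $\Omega^-$ which have the same image and agree on $\Sigma$. Matching conditions of this type appear in the work of Ebenfelt, Khavinson and Shapiro \cite{EKS} on double layer potentials. The other two statements are proved in Section~\ref{S:elliptic}.

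We now turn to the Cauchy problem. Given $f\in H^\infty(\R^d)$ and $r>0$, set
\[
\mathcal S^\pm(f,r)=r\sup_{x\in\R^d}\big|\nabla u\big(x,f(x)\pm r\big)\big|
\]
and, when $d=1$,
\[
\mathcal O(f,r)=\sup_{x_0\in\R}\ \inf_{c_1,c_2\in\R}\ \frac1{2r}\int_{x_0-r}^{x_0+r}\big|\M(f)+c_1f_x-c_2\big|\dd x .
\]
Both quantities are invariant under the scaling of the equation. The first measures the strain inside one fluid, away from the interface. The second measures how far the motion of the interface is from a translation at scale $r$.

\begin{theorem}\label{T2}
For all $d\ge1$ and $M>0$ there are positive constants $\eps,c,C$ with the following property. Let $f\in C^1([0,T);H^\infty(\R^d))$, $T<\infty$, be a solution of \eqref{Muskat} with $|\nabla f|\le M$, and let $\lambda\colon[0,T)\to(0,\infty)$. Assume that, for almost every $t$, at least one of the following holds:
\begin{enumerate}[(a)]
\item for one choice of the sign, $\mathcal S^\pm(f(t),r)\le\eps$ for all $r\le1/\lambda(t)$;
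\item $d=1$ and $\mathcal O(f(t),r)\le\eps$ for all $r\le1/\lambda(t)$.
\end{enumerate}
Then $\kappa(t)=\|\nabla^2f(t)\|_{L^\infty}$ satisfies, for almost every $t$,
\begin{equation}\label{apriori}
\kappa'+c\,\kappa^2\le C\lambda\kappa .
\end{equation}
In particular, if $\lambda\in L^1(0,T)$, then $\kappa$ is bounded on $[0,T)$. If in addition $d=1$, the solution extends smoothly beyond $T$.
\end{theorem}

The use of a time-dependent wavenumber $\lambda$ follows Cheskidov and Shvydkoy \cite{CS}. To obtain more familiar conditions, say that a time-dependent function $g$ is \emph{admissible} if either $g(t)$ has a modulus of continuity independent of $t\in[0,T)$, or
\[
\int_0^T[g(t)]_\nu^{1/\nu}\dd t<\infty\quad\text{for some }\nu\in(0,1].
\]
No rate is imposed on the modulus, and the integral is scale invariant.

\begin{corollary}\label{C1}
Let $f\in C^1([0,T);H^\infty(\R^d))$, $T<\infty$, be a solution of \eqref{Muskat} with bounded slope. Then $\nabla^2f$ is bounded on $[0,T)\times\R^d$, and for $d=1$ the solution extends beyond $T$, in each of the following cases:
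\begin{enumerate}[i)]
\item $d=1$ and $\partial_tf$ is admissible;
\item $d=1$ and $\partial_tf+U_1f_x=U_2$ for some admissible field $U=U(t,x)$;
\item the restriction of $u$ to one of the two fluids is admissible;
\item $\nabla f(t)$ has a modulus of continuity independent of $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case $i)$ is case $ii)$ with $U_1=0$. In case $ii)$, the choice $(c_1,c_2)=U(t,x_0)$ bounds $\mathcal O(f(t),r)$ by a constant times the oscillation of $U(t)$ on intervals of length $r$. In case $iii)$, $u$ is harmonic in a ball of radius comparable to $r$ around $(x,f(x)\pm r)$, so $\mathcal S^\pm$ is bounded by a constant times the oscillation of $u$ on such balls. Hence Theorem~\ref{T2} applies with $\lambda$ constant, or with $\lambda=1+C[g]_\nu^{1/\nu}$ where $g$ is the admissible field.

In case $iv)$, any sequence of rescalings $r^{-1}(f(t,x_0+rx)-f(t,x_0))$ with $r\to0$ has a subsequence converging to an affine function. The velocity of an affine function is constant on each side. By Lemma~\ref{L:potential} below, $\mathcal S^\pm(f(t),r)\to0$ as $r\to0$, uniformly in $t$.
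\end{proof}

For $d=1$, case $iv)$ is the criterion of \cite{CGSV}. Case $ii)$ is purely kinematic, since $U$ need not be a fluid velocity: a uniformly continuous motion cannot produce a singularity with bounded slope.

\begin{remark}\label{R:open}
The proof uses (b) only near a point where $|f_{xx}|$ is maximal, and only at one scale comparable to $1/\kappa$. So whenever $\kappa$ increases, the interface near that point must change its shape, and not only its position, at a definite rate. This rules out the mechanism in which a singularity forms by the slow concentration of a stationary Lipschitz profile. It does not rule out a self-similar collapse at the rate $T-t$, for which $\lambda$ is of order $(T-t)^{-1}$ and \eqref{apriori} gives only $\kappa\lesssim(T-t)^{-1}$. We therefore leave open whether a bound on the slope alone prevents blow-up.
\end{remark}

\begin{notation}
$i)$ $A\lesssim B$ means $A\le CB$, with $C$ independent of the variables under consideration. Matrices carry the scalar product $A:B=\sum A_{ij}B_{ij}$ and the associated norm.

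$ii)$ For $d=1$ we write $z=x+iy$ and $\theta=\arctan f_x$, and we orient $\Sigma$ from left to right. The open upper half-plane is denoted by $\HH$.
\end{notation}

\section{Preliminaries}\label{S:prelim}

We begin with standard facts about potentials of unbounded sets (see \cite{KM}). Let $E$ be the fundamental solution of $\Delta$ in $\R^{d+1}$ and set
\[
N_f(X)=\int_{\Omega^-}\Big(E(X-Y)-\mathbf 1_{|Y|>1}\sum_{|\beta|\le2}\frac{X^\beta}{\beta!}\,\partial^\beta E(-Y)\Big)\dd Y .
\]

\begin{lemma}\label{L:potential}
\begin{enumerate}[i)]
\item $N_f$ is a potential of $f$, and $\nabla^2N_f\in\mathrm{BMO}(\R^{d+1})$.
\item If $\rho=\dist(X,\Sigma)>0$, then
\[
\nabla^3N_f(X)=\int_{\Omega^-\setminus B(X,\rho)}\nabla^3E(X-Y)\dd Y,\qquad |\nabla^3N_f(X)|\lesssim\rho^{-1}.
\]
\item If $f_j\to f$ locally uniformly, then $N_{f_j}\to N_f$ in $C^1_{\rm loc}(\R^{d+1})$ and in $C^\infty_{\rm loc}(\R^{d+1}\setminus\Sigma)$.
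\end{enumerate}
\end{lemma}

\begin{proof}
The subtracted polynomial is harmonic in $X$. For $|Y|>2(1+|X|)$ the integrand is $O(|X|^3|Y|^{-d-2})$ and its gradient is $O(|X|^2|Y|^{-d-2})$. Estimating each term separately for the other values of $Y$, we obtain $\Delta N_f=\chi$ and the growth bound. The BMO bound is the endpoint Calder\'on--Zygmund estimate. Statement $ii)$ follows by differentiation, since the Newtonian potential of a ball is quadratic inside the ball. In $iii)$, the characteristic functions converge almost everywhere, so $N_{f_j}\to N_f$ pointwise. These functions and their Laplacians are locally uniformly bounded, and we conclude by interior elliptic estimates.
\end{proof}

For $d=1$, we associate with a potential $N$ the functions
\[
F_+=2(N_y+iN_x)\ \text{ on }\Omega^+\cup\Sigma,\qquad F_-=2(N_y+iN_x)-2y\ \text{ on }\Omega^-\cup\Sigma .
\]
They are continuous, they are holomorphic in $\Omega^\pm$ because $\Delta N=\chi$, and
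\begin{equation}\label{jump}
\im F_\pm=\psi,\qquad F_+-F_-=2y\quad\text{on }\Sigma .
\end{equation}
Their derivatives are the complex velocities $w_\pm=F_\pm'=u_1-iu_2$.

\begin{lemma}\label{L:Privalov}
Let $d=1$, $|f_x|\le M$, $0<\nu<1$ and $[\theta]_\nu<\infty$. Then $w_\pm$ extends continuously to $\Sigma$, $[w_\pm]_\nu\le C(M,\nu)[\theta]_\nu$, and
\begin{equation}\label{jumpw}
w_+-w_-=i(e^{-2i\theta}-1)\quad\text{on }\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
We have $w_\pm'=4i\,\partial_z^3N$. By Lemma~\ref{L:potential} and Stokes' formula,
\[
w_\pm'(z)=\frac1{2\pi}\int_\Sigma\frac{\mathrm d\bar\zeta}{(\zeta-z)^2}
=\frac1{2\pi}\int_\Sigma\frac{e^{-2i\theta(\re\zeta)}-e^{-2i\theta(x)}}{(\zeta-z)^2}\dd\zeta .
\]
Since $|\zeta-z|\gtrsim|\re\zeta-x|+|y-f(x)|$, this gives $|w_\pm'(z)|\lesssim[\theta]_\nu|y-f(x)|^{\nu-1}$. To compare the values of $w_\pm$ at two points $z,z'$, move both vertically away from $\Sigma$ by $(M+2)|z-z'|$, join the new points by a segment, and integrate. This proves the H\"older bound. Differentiating \eqref{jump} along $\Sigma$ gives $(w_+-w_-)e^{i\theta}=2\sin\theta$, which is \eqref{jumpw}.
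\end{proof}

Next we consider conformal maps onto epigraphs. The next two lemmas are classical in the theory of holomorphic semigroups (see \cite{BP}), and we include their short proofs. If $f\colon\R\to\R$ is continuous, then $\{y>f(x)\}$ is a Jordan domain in the Riemann sphere. By Carath\'eodory's theorem there is a conformal map $Z$ from $\HH$ onto this domain which extends to a homeomorphism of the closures with $Z(\infty)=\infty$. We call it a \emph{Riemann map} for $f$. The restriction of $\re Z$ to $\R$ is an increasing homeomorphism of $\R$.

\begin{lemma}\label{L:Wolff}
A Riemann map satisfies $\re Z'>0$ and $|Z(\xi)|\lesssim(1+|\xi|+1/\im\xi)^4$ in $\HH$.
\end{lemma}

\begin{proof}
For $s>0$, $\varphi_s=Z^{-1}(Z+is)$ is a holomorphic self-map of $\HH$ whose iterates $\varphi_{ks}$ tend to $\infty$. Wolff's lemma gives $\im\varphi_s(\xi)\ge\im\xi$. Differentiating at $s=0$ we find $\im(i/Z')\ge0$, that is, $\re Z'\ge0$. Equality at one point would make $Z'$ an imaginary constant and $Z(\HH)$ a vertical half-plane, which is not an epigraph. Finally, a holomorphic function with positive real part on $\HH$ is $O((1+|\xi|)^2/\im\xi)$, and we integrate this bound along the segment from $i$ to $\xi$.
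\end{proof}

\begin{lemma}\label{L:converse}
Let $G$ be continuous on $\HH\cup\R$ and holomorphic on $\HH$, with $\re G'>0$. Suppose that $\re G$ restricts to an increasing homeomorphism of $\R$, so that $G(\R)$ is the graph of a continuous function $\gamma$. Then $G$ is a Riemann map for $\gamma$.
\end{lemma}

\begin{proof}
Integrating $G'$ along a segment gives
\[
\re\frac{G(\xi)-G(\xi')}{\xi-\xi'}>0\qquad(\xi\in\HH,\ \xi'\in\HH\cup\R,\ \xi\ne\xi').
\]
So $G$ is injective, and $G(\HH)$ lies in one of the two components $D$ of $\C\setminus G(\R)$. Define $h=1/(G^{-1}+i)$ on $G(\HH)$ and $h=0$ on $D\setminus G(\HH)$. If $G(\xi_j)$ converges to a point of $D\setminus G(\HH)$, then necessarily $\xi_j\to\infty$. Hence $h$ is continuous on $D$ and holomorphic where it does not vanish. By Rad\'o's theorem it is holomorphic on $D$, so $D\setminus G(\HH)$ is discrete. This set must be empty because $G(\HH)$ is simply connected. Thus $G$ maps $\HH$ conformally onto $D$, and $G(\infty)=\infty$ by Carath\'eodory's theorem. Since conformal maps preserve the orientation of the boundary, $D$ is the upper component.
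\end{proof}

\begin{lemma}\label{L:poly}
Let $g$ be continuous on $\HH\cup\R$, holomorphic on $\HH$ and real on $\R$. If $|g(\xi)|\lesssim(1+|\xi|+1/\im\xi)^m$ for some $m$, then $g$ is a real polynomial.
\end{lemma}

\begin{proof}
By reflection, $g$ is entire. The function $\log|g|$ is subharmonic and $\log|\im\xi|$ is locally integrable. So the mean value inequality on discs of radius one gives $\log|g(\xi)|\lesssim\log(2+|\xi|)$, and Liouville's theorem applies.
\end{proof}

We shall use two deeper results. The first is a case of the subharmonic form of the Denjoy--Carleman--Ahlfors theorem (see \cite[Chapter 8]{Hayman}).

\begin{prop}\label{P:DCA}
There do not exist three continuous subharmonic functions $v_1,v_2,v_3\ge0$ on $\C$, none of them identically zero, such that $v_jv_k=0$ for $j\ne k$ and $v_j(z)=o(|z|^{3/2})$ at infinity.
\end{prop}

The second is contained in a theorem of Caffarelli, Karp and Shahgholian \cite[Theorem II]{CKS}.

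\begin{prop}\label{P:CKS}
Let $\Omega\subset\R^n$ be open, with $0\in\partial\Omega$, and suppose that its complement contains a nonempty open cone. If $\Delta v=\mathbf 1_\Omega$ in $\R^n$, $v=|\nabla v|=0$ outside $\Omega$ and $|v(X)|\le C(1+|X|^2)$, then $v=\frac12\max(X\cdot e,0)^2$ for some unit vector $e$.
\end{prop}

\section{Traveling waves}\label{S:waves}

In this section we prove statement $i)$ in Theorem~\ref{T1}. We start with the easy implication.

\begin{lemma}
The graph of a polynomial of degree at most two is a traveling wave.
\end{lemma}

\begin{proof}
For a line, take $N=\frac12\dist(\cdot,\Omega^+)^2$. The class of traveling waves is invariant under translations, dilations and $f\mapsto-f$; for the last one, replace $N(x,y)$ by $y^2/2-N(x,-y)$. So it remains to consider $f=-x^2/2$, for which $Z(\xi)=\xi-i\xi^2/2$ is a Riemann map.

Define $S$ on $\Omega^+\cup\Sigma$ by $S(Z(\xi))=\xi+i\xi^2/2$. Then $|S(z)|\le|z|$, and $S=\bar z$ on $\Sigma$. The function
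\[
v=\frac14\Big(|z|^2-2\re\int_0^zS(\zeta)\dd\zeta\Big)
\]
vanishes on $\Sigma$ together with its gradient, and $\Delta v=1$ in $\Omega^+$. Extend it by zero to $\Omega^-$. Then $N=y^2/2-v$ is a potential, and $N_x=0$ on $\Sigma$.
\end{proof}

The converse will be reduced to the following observation.

\begin{lemma}\label{L:parabola}
Let $Z$ be a Riemann map for a continuous function $f$. If the restriction of $\im Z$ to $\R$ is a polynomial, then $f$ is a polynomial of degree at most two.
\end{lemma}

\begin{proof}
Let $p$ be this polynomial. Lemmas~\ref{L:Wolff} and~\ref{L:poly} show that $Z-ip$, and hence $Z$, is a polynomial. A polynomial with positive real part on $\HH$ has degree at most one, and the coefficient of $\xi$ is purely imaginary. Applying this to $Z'$, we see that on $\R$ the function $\re Z$ is affine and nonconstant, while $\im Z$ has degree at most two.
\end{proof}

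\begin{prop}\label{P:rigid}
If the graph of a continuous function $f$ is a traveling wave, then $f$ is a polynomial of degree at most two.
\end{prop}

\begin{proof}
Choose the potential so that $\psi=0$ on $\Sigma$. Let $Z_\pm$ be Riemann maps for $\pm f$, so that $\overline{Z_-}$ maps $\HH$ anticonformally onto $\Omega^-$. Define increasing homeomorphisms $\xi_\pm$ of $\R$ by $Z_\pm(\xi_\pm(x))=x\pm if(x)$, and set
\[
g_+=F_+(Z_+),\qquad g_-=\overline{F_-(\overline{Z_-})}.
\]
These functions are holomorphic on $\HH$, continuous up to $\R$, and real on $\R$. By the growth of $\nabla N$ and Lemmas~\ref{L:Wolff} and~\ref{L:poly}, they are real polynomials. The jump condition \eqref{jump} becomes
\begin{equation}\label{jumpg}
g_+(\xi_+(x))-g_-(\xi_-(x))=2f(x)\qquad(x\in\R).
\end{equation}
Let $n_\pm$ be the degree of $g_\pm$, all constants having degree zero.

\smallskip
\noindent\emph{First step: $n_++n_-\le2$.}
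Let $g$ be a real polynomial of degree $n\ge1$. Outside a large disc, the zero set of $\im g$ cuts $\HH$ into $n$ regions, and $|\im g|$ is unbounded in each of them. If $K$ exceeds the maximum of $|g|$ on the disc, the set $\{\xi\in\HH:|\im g(\xi)|>K\}$ therefore has at least $n$ components.

Since $|\im g_+|=|\psi(Z_+)|$ and $|\im g_-|=|\psi(\overline{Z_-})|$, the set $\{|\psi|>K\}\subset\C\setminus\Sigma$ has at least $n_++n_-$ components when $K$ is large. For each component $D$, the function $(|\psi|-K)\mathbf 1_D$ is continuous and subharmonic on $\C$, and it is $O(|z|\log|z|)$ at infinity. By Proposition~\ref{P:DCA} there are at most two components.

\smallskip
\noindent\emph{Second step: one fluid is at rest.}
If $g_-$ is constant, then \eqref{jumpg} gives $2\im Z_+=g_+-g_-$ on $\R$. If $g_+$ is constant, it gives $2\im Z_-=g_--g_+$ on $\R$. In both cases Lemma~\ref{L:parabola} concludes the proof.

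\smallskip
\noindent\emph{Third step: both fluids move.}
The only case left is $n_+=n_-=1$. Introduce
\[
G_\pm=Z_\pm-ig_\pm .
\]
Since $g_\pm'$ are real constants, we have
\[
\re G_\pm'=\re Z_\pm'>0\quad\text{in }\HH,
\]
whatever the signs and sizes of these constants. On the boundary, \eqref{jumpg} gives
\[
G_+(\xi_+(x))=x+i\big(f(x)-g_+(\xi_+(x))\big)=x+i\big(-f(x)-g_-(\xi_-(x))\big)=G_-(\xi_-(x)).
\]
By Lemma~\ref{L:converse}, $G_+$ and $G_-$ are Riemann maps for the same function. Hence $G_-^{-1}\circ G_+$ is an automorphism of $\HH$ fixing $\infty$, so it has the form $\xi\mapsto a\xi+b$. It follows that $\xi_-=a\xi_++b$, and \eqref{jumpg} now reads
\[
2\im Z_+(\xi)=g_+(\xi)-g_-(a\xi+b)\qquad(\xi\in\R).
\]
Lemma~\ref{L:parabola} applies once more.
\end{proof}

In the sequel we use this result in the following form: \emph{a Lipschitz traveling wave is a line}.

\section{Elliptic estimates}\label{S:elliptic}

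We now prove the last two statements of Theorem~\ref{T1}. For the Schauder estimate we use the scaling method of Simon \cite{Simon}. Two limit problems arise. One is the nonlinear problem solved in the previous section. The other is linear, and we treat it first.

\begin{lemma}\label{L:linear}
Let $|\theta_0|<\pi/2$, $q\in\R$ and $0<\nu<1$. Let $Y_\pm$ be holomorphic in $\pm\HH$ and continuous up to $\R$, with $|Y_\pm(\zeta)|\lesssim|\zeta|^\nu$. If a real function $\vartheta$ satisfies
\[
Y_+-Y_-=2\vartheta,\qquad \im(e^{-i\theta_0}Y_-)+q\vartheta=0\qquad\text{on }\R,
\]
then $\vartheta=0$.
\end{lemma}

\begin{proof}
By reflection and Liouville's theorem, a holomorphic function on a half-plane which is real on $\R$ and bounded by $C|\zeta|^\nu$ vanishes identically. This applies to $Y_+(\zeta)+\overline{Y_-(\bar\zeta)}$, and we get $\vartheta=-\re Y_-$. The second condition then says that $(e^{-i\theta_0}-iq)Y_-$ is real on $\R$, so this function vanishes too. The factor $e^{-i\theta_0}-iq$ has real part $\cos\theta_0>0$, hence $Y_-=0$.
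\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, $ii)$]
The semi-norms $[f_x]_\nu$ and $[\theta]_\nu$ are comparable when $|f_x|\le M$. Suppose that \eqref{Schauder} fails. After a dilation and a translation, we find $f_j$, $U_j$ and $h_j>0$ such that $|\partial_xf_j|\le M$, $f_j(0)=0$, and
\begin{equation}\label{contra}
[\theta_j]_\nu=1,\qquad[U_j]_\nu\to0,\qquad|\theta_j(h_j)-\theta_j(0)|\ge\tfrac12h_j^\nu .
\end{equation}
In particular $h_j^\nu\le2\pi$. By Lemma~\ref{L:Privalov}, the complex velocities satisfy $[w_{j,\pm}]_\nu\lesssim1$. Adding the same constant to the velocity and to $U_j$, we may assume that $w_{j,-}(0)=0$.

View $U_j$ as a complex-valued function. The hypothesis on normal components says that $(w_{j,-}-\overline{U_j})e^{i\theta_j}$ is real on the graph. So $q_j=-\overline{U_j(0)}e^{i\theta_j(0)}$ is real and, with $w_{j,-}$ evaluated at $x+if_j(x)$,
\begin{equation}\label{kinematic}
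\Big|\im\big(w_{j,-}e^{i\theta_j(x)}\big)+q_j\sin\big(\theta_j(x)-\theta_j(0)\big)\Big|\le[U_j]_\nu|x|^\nu .
\end{equation}
We claim that $(q_j)$ is bounded. Indeed $|\theta_j(h_j)-\theta_j(0)|\le2\arctan M<\pi$, so at $x=h_j$ the sine has modulus $\gtrsim h_j^\nu$, while the other terms in \eqref{kinematic} are $O(h_j^\nu)$. After extraction we may assume that $q_j\to q$, $\theta_j(0)\to\theta_0\in(-\pi/2,\pi/2)$ and $h_j\to h\ge0$.

\smallskip
\noindent\emph{First case: $h>0$.}
Along a subsequence, $f_j$ converges in $C^1_{\rm loc}$ to a Lipschitz function $f$, which is not affine by \eqref{contra}. By the uniform H\"older bound, we may also assume that the functions $w_{j,-}$ and their traces converge locally uniformly to a function $w_-$ and its trace. Lemma~\ref{L:potential}~$iii)$ shows that $w_-'=4i\,\partial_z^3N_f$. So $w_-+qe^{-i\theta_0}$ is the complex velocity in $\Omega^-$ for one of the potentials of $f$. By \eqref{kinematic}, this velocity is tangent to $\Sigma$. Hence its stream function is constant on $\Sigma$ and the graph of $f$ is a traveling wave. This contradicts Proposition~\ref{P:rigid}.

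\smallskip
\noindent\emph{Second case: $h=0$.}
The graphs of $h_j^{-1}f_j(h_j\,\cdot)$ converge to the line $e^{i\theta_0}\R$. The functions
\[
\vartheta_j(x)=\frac{\theta_j(h_jx)-\theta_j(0)}{h_j^\nu},\qquad
W_{j,\pm}(z)=\frac{w_{j,\pm}(h_jz)-w_{j,\pm}(0)}{h_j^\nu}
\]
vanish at the origin and have bounded H\"older semi-norms. Along a subsequence they converge to limits $\vartheta$ and $W_\pm$, where $|\vartheta(1)|\ge1/2$ and $W_\pm$ are holomorphic on the two sides of the line. Passing to the limit in \eqref{jumpw} and \eqref{kinematic}, we obtain on this line
\[
W_+-W_-=2e^{-2i\theta_0}\vartheta,\qquad\im(e^{i\theta_0}W_-)+q\vartheta=0 .
\]
Lemma~\ref{L:linear}, applied with $Y_\pm(\zeta)=e^{2i\theta_0}W_\pm(e^{i\theta_0}\zeta)$, gives $\vartheta=0$, a contradiction.

This proves \eqref{Schauder}. The estimate for $\M(f)$ is the case $U=(0,\M(f))$.
\end{proof}

\begin{remark}
By Lemma~\ref{L:Privalov}, the reverse of \eqref{Schauder} holds when $U$ is the trace of the velocity of either fluid. So $[f_x]_\nu$ is comparable to the least H\"older semi-norm of a vector field which transports the interface.
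\end{remark}

The last statement is a quantitative form of the third step in the proof of Proposition~\ref{P:rigid}.

\begin{proof}[Proof of Theorem~\ref{T1}, $iii)$]
Choose the potential which gives the physical velocity. Then $w_\pm$ is the Cauchy integral of the jump \eqref{jumpw}, which belongs to $H^\infty(\R)$, so $w_\pm\to0$ at infinity and $F_\pm=o(|z|)$. Set
\[
\Phi_+=z-iF_+\ \text{ on }\Omega^+\cup\Sigma,\qquad \Phi_-=\bar z-i\overline{F_-}\ \text{ on }\Omega^-\cup\Sigma .
\]
By \eqref{jump}, these two functions have the same imaginary part on $\Sigma$. Their real parts on $\Sigma$ are $X_\pm(x)=x\pm\psi(x,f(x))$, and \eqref{stream} gives
\[
X_\pm'=1\mp\M(f)\in[1-k,1+k].
\]
So $\Phi_\pm(\Sigma)$ is an entire graph, traversed once from left to right. Since $\Phi_+=z+o(|z|)$ and $\Phi_-=\bar z+o(|z|)$, the argument principle shows that $\Phi_\pm$ is a bijection from $\Omega^\pm$ onto the region $D_\pm$ above this graph. It is conformal for the sign $+$ and anticonformal for the sign $-$.

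The map $B(X,Y)=(X_-(X_+^{-1}(X)),Y)$ is a $\frac{1+k}{1-k}$-quasiconformal homeomorphism of the plane. It sends $D_+$ onto $D_-$, and $B\circ\Phi_+=\Phi_-$ on $\Sigma$. Therefore $\Phi_-^{-1}\circ B\circ\Phi_+$ has the required properties.
\end{proof}

\begin{remark}
By a theorem of Ahlfors \cite{Ahlfors}, it follows that each arc of $\Sigma$ has diameter at most $C(k)$ times the distance between its endpoints. Thus, even if the slope is unbounded, a graph solution cannot approach a cusp or a self-contact while $\|\partial_tf\|_{L^\infty}\le k<1$.
\end{remark}

\section{Cauchy problem}\label{S:Cauchy}

The proof of Theorem~\ref{T2} has two parts.
\begin{enumerate}
\item We show that $\kappa$ decreases if the interface is nearly flat, at scale $1/\kappa$, around a point where $|\nabla^2f|$ is maximal.
\item We show that each of the conditions (a) and (b) forces this flatness. This is where the rigidity results are used.
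\end{enumerate}
In this section all constants depend only on $d$ and $M$ unless stated otherwise, and we set
\[
m_f(r)=\sup_{|x|,|x'|\le r}|\nabla f(x)-\nabla f(x')| .
\]

\subsection{Pointwise estimate}
The next proposition is a variant of the nonlinear maximum principle of \cite{CGSV}.

\begin{prop}\label{P:max}
There are positive constants $\eta,R,c,C$ such that the following holds. Let $f\in H^\infty(\R^d)$ satisfy $|\nabla f|\le M$ and $|\nabla^2f(0)|=\|\nabla^2f\|_{L^\infty}=1$, and set $J=\nabla^2f(0):\nabla^2\M(f)(0)$. Then $J\le C$. If moreover $m_f(R)\le\eta$, then $J\le-c$.
\end{prop}

\begin{proof}
Set $A=\nabla^2f$ and $m=m_f(|\alpha|)$, and evaluate all finite differences at $x=0$. The kernel $K(\alpha,s)=(|\alpha|^2+s^2)^{-(d+1)/2}$ satisfies $|\partial_s^lK|\lesssim|\alpha|^{-d-1-l}$ for $l\le2$. Since $|\delta_\alpha f|\le M|\alpha|$, the function $\widetilde K(\alpha)=K(\alpha,\delta_\alpha f)$ satisfies $\widetilde K\gtrsim|\alpha|^{-d-1}$. Differentiating \eqref{Muskat} twice, we get
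\[
\frac{|\mathbb S^d|}2\,\nabla^2\M(f)(0)=\pv\int(\alpha\cdot\delta_\alpha\nabla A)\,\widetilde K\dd\alpha+\int\mathcal R\dd\alpha,
\]
where, using $|\delta_\alpha\nabla f|\le\min(m,|\alpha|)$,
\[
|\mathcal R|\lesssim\frac{|\delta_\alpha A|\,|\delta_\alpha\nabla f|}{|\alpha|^{d+1}}+\frac{|\delta_\alpha\nabla f|^3}{|\alpha|^{d+2}}
\le\frac{m|\delta_\alpha A|+m^2}{|\alpha|^{d+1}} .
\]

Let $\phi(\alpha)=A(0):\delta_\alpha A$. Since $|A|$ is maximal at the origin,
\[
\tfrac12|\delta_\alpha A|^2\le\phi\le2,\qquad A(0):\nabla A(0)=0 .
\]
The last identity implies that $\phi=O(|\alpha|^2)$ near zero and that $A(0):(\alpha\cdot\delta_\alpha\nabla A)=-\alpha\cdot\nabla\phi$. We can therefore integrate by parts without boundary terms:
\[
A(0):\pv\int(\alpha\cdot\delta_\alpha\nabla A)\,\widetilde K\dd\alpha=\int\phi\,\dv(\alpha\widetilde K)\dd\alpha .
\]
By Euler's identity for the homogeneous function $K$,
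\[
\dv(\alpha\widetilde K)=-\widetilde K+\partial_sK(\alpha,\delta_\alpha f)\big(\alpha\cdot\nabla f(-\alpha)-\delta_\alpha f\big),
\]
and the last factor is bounded by $m|\alpha|$. Now $m\phi+m|\delta_\alpha A|\lesssim m\sqrt\phi$. Hence Young's inequality gives
\begin{equation}\label{J}
J\le-c_0\int\frac{\phi(\alpha)}{|\alpha|^{d+1}}\dd\alpha+C_0\int_0^\infty\frac{m_f(r)^2}{r^2}\dd r
\end{equation}
for some $c_0,C_0>0$. As $m_f(r)\le2\min(r,M)$, this proves that $J\le C$.

Assume now that $m_f(R)\le\eta$, with $\eta\le1\le R$. Splitting the last integral in \eqref{J} at $r=\eta$ and $r=R$, we bound it by $5\eta+4M^2/R$. On the other hand, the divergence theorem applied to $\nabla f-\nabla f(0)$ on the unit ball $B_1$ gives
\[
\int\frac{\phi}{|\alpha|^{d+1}}\dd\alpha\ge\int_{B_1}\phi\dd\alpha=|B_1|-A(0):\int_{B_1}\nabla^2f\dd x\ge(1-d\eta)|B_1| .
\]
It remains to take $\eta$ small and $R$ large.
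\end{proof}

\subsection{Flatness at the scale of the curvature}

\begin{prop}\label{P:flat}
Given $\eta,R>0$, there are $\eps>0$ and $L\ge1$, depending only on $d,M,\eta,R$, such that the following holds. Let $f\in H^\infty(\R^d)$ satisfy $|\nabla f|\le M$ and $|\nabla^2f|\le1$. Suppose either that $\mathcal S^\pm(f,r)\le\eps$ for one sign and all $r\le1$, or that $d=1$ and $\mathcal O(f,L)\le\eps$. Then $m_f(R)\le\eta$.
\end{prop}

\begin{proof}
Otherwise there are counterexamples $f_j$ with $L=j$ and $\eps=j^{-2}$. We may assume that they all satisfy the same alternative. We translate them vertically so that $f_j(0)=0$, which changes neither $\mathcal S^\pm$ nor $\mathcal O$. Along a subsequence, $f_j$ converges in $C^1_{\rm loc}$ to a Lipschitz function $f$ with $m_f(R)\ge\eta$. We shall reach a contradiction by proving that $f$ is affine.

\smallskip
\noindent\emph{First case: the strain in one fluid is small.}
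By the symmetry $f\mapsto-f$, we may assume that this fluid is the lower one. Let $N=N_f$. By Lemma~\ref{L:potential}, $\nabla^2\partial_yN$ vanishes on $\{f(x)-1<y<f(x)\}$. Being harmonic, it vanishes in all of $\Omega^-$. So $\nabla^3N$ is independent of $y$ in $\Omega^-$. Since $f$ is Lipschitz, the distance from $(x,y)$ to $\Sigma$ tends to infinity as $y\to-\infty$, and Lemma~\ref{L:potential}~$ii)$ gives $\nabla^3N=0$ in $\Omega^-$.

Thus $N$ agrees in $\Omega^-$ with a quadratic polynomial $Q$, and $\Delta Q=1$. The function $v=Q-N$ satisfies
\[
\Delta v=\mathbf 1_{\Omega^+},\qquad v=|\nabla v|=0\quad\text{outside }\Omega^+ .
\]
Its Hessian belongs to BMO and vanishes on a cone with vertex at the origin, hence on a fixed proportion of each ball centered at the origin. Therefore the averages of $\nabla^2v$ over these balls are bounded. By the John--Nirenberg inequality, so are the averages of $|\nabla^2v|^{d+2}$. Morrey's inequality and $v(0)=|\nabla v(0)|=0$ now give $|v(X)|\lesssim|X|^2$. By Proposition~\ref{P:CKS}, $\Omega^+$ is a half-space.

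\smallskip
\noindent\emph{Second case: $d=1$ and the motion is nearly a translation.}
The function $\psi_j=2\partial_xN_{f_j}$ differs from the physical stream function by an affine function. By \eqref{stream} and the definition of $\mathcal O$, there are real numbers $a_j,b_j$ such that
\[
\int_{-j}^{j}\Big|\frac{\mathrm d}{\mathrm dx}\big(\psi_j(x,f_j(x))+a_jx+b_jf_j(x)\big)\Big|\dd x\le\frac3j .
\]
Consequently, for every $x\in\R$,
\begin{equation}\label{limit}
\psi_j(x,f_j(x))-\psi_j(0,0)+a_jx+b_jf_j(x)\longrightarrow0 .
\end{equation}
By Lemma~\ref{L:potential}, $\psi_j$ converges locally uniformly to $\psi=2\partial_xN_f$.

If $(a_j,b_j)$ has a bounded subsequence, \eqref{limit} shows that $\psi$ agrees with an affine function on $\Sigma$. Then the graph of $f$ is a Lipschitz traveling wave, hence a line by Proposition~\ref{P:rigid}. If not, we divide \eqref{limit} by $|(a_j,b_j)|$ and find a unit vector $(a,b)$ such that $ax+bf(x)=0$ for all $x$. Then $b\ne0$, and $f$ is again affine.
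\end{proof}

\subsection{End of the proof}
Let $\eta,R,c,C$ be given by Proposition~\ref{P:max}, and let $\eps,L$ be the corresponding constants in Proposition~\ref{P:flat}. The function $\kappa$ is locally Lipschitz on $[0,T)$. Fix $t\in(0,T)$ at which $\kappa$ is differentiable and (a) or (b) holds. If $\kappa(t)=0$, then $\kappa'(t)=0$ and there is nothing to prove.

Otherwise choose $x_0$ with $|\nabla^2f(t,x_0)|=\kappa(t)$. The function $s\mapsto\kappa(s)-|\nabla^2f(s,x_0)|$ has a minimum at $s=t$, so
\[
\kappa'(t)=\frac1{\kappa(t)}\,\nabla^2f(t,x_0):\nabla^2\M(f(t))(x_0).
\]
The rescaled function $\tilde f(x)=\kappa(t)f(t,x_0+x/\kappa(t))$ satisfies the assumptions of Proposition~\ref{P:max}. By the scale invariance of $\M$, the right-hand side above equals $\kappa(t)^2J$, where $J$ is computed from $\tilde f$. Moreover,
\[
\mathcal S^\pm(\tilde f,r)=\mathcal S^\pm\big(f(t),r/\kappa(t)\big),\qquad \mathcal O(\tilde f,r)=\mathcal O\big(f(t),r/\kappa(t)\big).
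\]

If $\kappa(t)\ge L\lambda(t)$, then Proposition~\ref{P:flat} applies to $\tilde f$, and Proposition~\ref{P:max} gives $\kappa'\le-c\kappa^2$. If $\kappa(t)<L\lambda(t)$, the bound $J\le C$ gives
\[
\kappa'+c\kappa^2\le(C+c)\kappa^2\le(C+c)L\,\lambda\kappa .
\]
This proves \eqref{apriori}.

If $\lambda$ is integrable, Gronwall's lemma shows that $\kappa$ is bounded on $[0,T)$. For $d=1$, the slope is then bounded and has a modulus of continuity independent of time. By \cite[Theorem 1.2]{CGSV}, under these two conditions the solution stays in $H^k(\R)$ up to time $T$, for every $k\ge3$. It therefore extends beyond $T$ by local well-posedness. This completes the proof of Theorem~\ref{T2}.\qed

\end{document}
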